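\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\ovw}[2]{\mathsf{OVW}(#1,#2)}
\newcommand{\seqovw}[2]{\mathsf{SeqOVW}(#1,#2)}
\newcommand{\Tcal}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{A short proof of the Ordered Variable Word theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Ordered Variable Word theorem is an infinite form of the Hales--Jewett theorem, which Carlson and Simpson introduced in their work on the Dual Ramsey theorem. Liu, Monin and Patey proved its binary case in $\aca$, and showed that every PA degree over $\emptyset'$ computes a solution to every computable instance. We give a short proof of both results, for all finite alphabets. It consists of an induction on the number of letters, followed by one application of K\"onig's lemma. The only partition theorem it uses is the finite pigeonhole principle.
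\end{abstract}

\maketitle

\section{Introduction}

The Dual Ramsey theorem of Carlson and Simpson~\cite{CS} is an analogue of Ramsey's theorem in which one colors partitions of $\mathbb{N}$ rather than subsets. The role of the pigeonhole principle is played there by a theorem about variable words. This paper concerns the ordered form of that theorem \cite[Theorem 6.3]{CS}.

\begin{definition}[Ordered variable word]
Let $A$ be a finite nonempty alphabet. An \emph{infinite ordered variable word} over $A$ is an infinite sequence $W$ of letters of $A$ and variables $x_0,x_1,\dots$ such that each $x_i$ occurs, and every occurrence of $x_i$ precedes every occurrence of $x_{i+1}$. For $\bar a=a_0\cdots a_{j-1}\in A^{<\omega}$, the string $W(\bar a)$ is the part of $W$ before the first $x_j$, with $a_i$ substituted for $x_i$ for each $i<j$.
\end{definition}

\begin{statement}[Ordered Variable Word theorem]
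For $k,\ell\geq 1$, $\ovw{k}{\ell}$ is the statement ``For every alphabet $A$ with $k$ letters and every $c:A^{<\omega}\to\ell$, there is an infinite ordered variable word $W$ such that $c(W(\bar a))$ does not depend on $\bar a\in A^{<\omega}$.''
\end{statement}

We call $c$ an \emph{instance} of the statement, and $W$ a \emph{solution} to $c$.

\subsection{Reverse mathematics}

Reverse mathematics measures a theorem by the set existence axioms needed to prove it over a weak base theory, $\rca$. The system $\aca$ is $\rca$ together with arithmetic comprehension. It proves induction for arithmetic formulas with set parameters, the existence of Turing jumps, and K\"onig's lemma: every infinite, finitely branching tree has a path. See Simpson~\cite{Simpson}, in particular Theorem III.7.2.

The strength of the variable word theorems appears in the problem lists of Friedman and Simpson~\cite{FS} and of Montalb\'an~\cite{Montalban}. Miller and Solomon~\cite{MS} showed that weak K\"onig's lemma does not suffice to prove $\ovw{2}{2}$. Liu, Monin and Patey~\cite{LMP} proved $\ovw{2}{\ell}$ in $\aca$ for every $\ell$, and Angl\`es d'Auriac, Liu, Mignoty and Patey~\cite{ALMP} extended this to all finite alphabets. Our purpose is to give a simpler proof of these results.

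\begin{theorem}\label{thm:aca}
$\aca\vdash(\forall k,\ell\geq 1)\,\ovw{k}{\ell}$.
\end{theorem}

The proof in~\cite{LMP} is specific to two letters. It builds a family of strings indexed by sequences of colors, through a search with restarts, and then analyzes a sequence of nested colorings. The two proofs in~\cite{ALMP} use piecewise syndetic sets and sets of positive density, and start from finitary theorems of Dodos, Kanellopoulos and Tyros~\cite{DKT}. The simplest proof in $\aca$ for all alphabets that we know of is due to Liu and Patey~\cite[Section 2]{LP}, and follows Towsner's proof of Hindman's theorem~\cite{Towsner}. It iterates the Hales--Jewett theorem, and obtains a so-called full-match inside an infinite subspace by weak K\"onig's lemma and $\Pi^1_2$-induction on the number of colors. That step is transferred to $\aca$ by means of low coded models, and is then repeated along nested colorings and subspaces.

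The proof below has two lemmas, both about finite strings. It keeps one coloring throughout, never passes to an infinite subspace, and does not assume the Hales--Jewett theorem.

Several of its ingredients are borrowed. Definition~\ref{def:good} is a variant of the full-matches of~\cite{Towsner,LP}, and for two letters it is close to the conclusion of \cite[Lemma 3.4]{LMP}. Exhausting the colors along one string, and finishing with a bounded tree of finite solutions, are ideas found in the two proofs of \cite[Theorem 3.1]{LMP}. Comparing strings under all prefixes of a given length, choosing blocks from right to left, and color focusing all come from the classical proofs of the Hales--Jewett theorem~\cite{HJ,Shelah,GRS}. What appears to be new is that full-matches can themselves be obtained by induction on the set of letters, and that a single concatenation lemma gives both the induction step and the infinite theorem.

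\subsection{Organization of the paper}
Section~\ref{sect:proof} proves Theorem~\ref{thm:aca} and its computability-theoretic form. Section~\ref{sect:seq} shows that the same argument gives the sequential version studied in~\cite{LMP}.

\subsection{Notation}
We write $A^n$ for the set of strings of length $n$ over $A$, $A^{<\omega}$ for the set of all finite strings, $\varepsilon$ for the empty string, and $\preceq$ for the prefix relation. Concatenation is denoted by juxtaposition, and an empty concatenation is $\varepsilon$. The letters $\rho,\sigma,\tau,\eta$ range over $A^{<\omega}$.

A \emph{line} is a finite string $w$ over $A\cup\{x\}$ in which the variable $x$ occurs at least once. For $a\in A$, the string $w(a)$ results from replacing every $x$ by $a$. The \emph{stem} of $w$, written $w(\varepsilon)$, is the part of $w$ before the first $x$.

\section{A short proof of the Ordered Variable Word theorem in ACA}\label{sect:proof}

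We prove the following effective statement. For $k=2$ and computable $c$, it is \cite[Theorem 3.1]{LMP}. Recall that a degree is \emph{PA over $X$} if it computes a path through every infinite $X$-computable, $X$-computably bounded tree.

\begin{theorem}\label{thm:pa}
Let $c$ be an instance of $\ovw{k}{\ell}$. Every PA degree over $c'$ computes a solution to $c$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:aca}]
The construction of a solution given below takes place in $\aca$ as written. Lemmas~\ref{lem:chain} and~\ref{lem:good} and their proofs quantify only over finite objects, with the fixed coloring $c$ as a parameter, so all their inductions are arithmetic. The rest of the argument forms $c'$, a sequence of integers and a finitely branching tree computable in $c'$, and then applies K\"onig's lemma to that tree.
\end{proof}

For the rest of the section, fix $A$ and $c:A^{<\omega}\to\ell$. For each $n$, define an equivalence relation on $A^{<\omega}$ by
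\[
\sigma\sim_n\tau \quad\Longleftrightarrow\quad c(\rho\sigma)=c(\rho\tau)\text{ for all }\rho\in A^n.
\]
It has at most $\ell^{|A|^n}$ classes, and $\sigma\sim_0\tau$ means $c(\sigma)=c(\tau)$. Directly from the definition,
\begin{equation}\label{eq:prefix}
\sigma\sim_{n+|\rho|}\tau\quad\Longrightarrow\quad\rho\sigma\sim_n\rho\tau.
\end{equation}

\begin{definition}\label{def:good}
Let $B\subseteq A$. We write $n\to_B m$ if $n<m$ and, for every $\sigma\in A^{<\omega}$, there is a line $w$ of length $m-n$ such that
\[
w(a)\,\sigma\sim_n w(\varepsilon)\qquad\text{for all }a\in B.
\]
The set $B$ is \emph{good} if for every $n$ there is an $m$ with $n\to_B m$.
\end{definition}

Note that $B$ restricts only the letters substituted for $x$. Everything else, including the prefixes in the definition of $\sim_n$, ranges over the whole alphabet $A$. The first lemma says that such lines can be concatenated.

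\begin{lemma}\label{lem:chain}
Suppose $n_0\to_B n_1\to_B\cdots\to_B n_r$, and let $\sigma_r\in A^{<\omega}$. There are lines $w_0,\dots,w_{r-1}$, with lengths $|w_i|=n_{i+1}-n_i$ and stems $\sigma_i=w_i(\varepsilon)$, such that for all $i\leq j\leq r$,
\begin{equation}\label{eq:chain}
w_i(a_i)\cdots w_{j-1}(a_{j-1})\,\sigma_j\sim_{n_i}\sigma_i\qquad\text{for all }a_i,\dots,a_{j-1}\in B.
\end{equation}
\end{lemma}

\begin{proof}
For $i=j$ there is nothing to check. We choose $w_i$ and verify \eqref{eq:chain} for $i=r-1,\dots,0$ in turn. Given $\sigma_{i+1}$, use $n_i\to_B n_{i+1}$ to choose a line $w_i$ of length $n_{i+1}-n_i$ with $w_i(a)\sigma_{i+1}\sim_{n_i}w_i(\varepsilon)=\sigma_i$ for all $a\in B$. For $j>i$, equation \eqref{eq:chain} for $i+1$, together with \eqref{eq:prefix}, gives
\[
w_i(a_i)\,w_{i+1}(a_{i+1})\cdots w_{j-1}(a_{j-1})\,\sigma_j\;\sim_{n_i}\;w_i(a_i)\,\sigma_{i+1}\;\sim_{n_i}\;\sigma_i.\qedhere
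\]
\end{proof}

\begin{lemma}\label{lem:good}
Every nonempty subset of $A$ is good.
\end{lemma}

\begin{proof}
We argue by induction on the size of the subset.

\emph{One letter.} Fix $a\in A$ and $n$. Choose $\tau$ so that the set $\{\rho:\rho a\preceq\tau\}$ meets as many $\sim_n$-classes as possible. For any $\sigma$, this set meets the class of $\tau\sigma$, since otherwise $\tau\sigma a$ would be a better choice than $\tau$. So we can write $\tau=\rho a\eta$ with $\rho\sim_n\tau\sigma$. The line $w=\rho x\eta$ has length $|\tau|$, and $w(a)\sigma=\tau\sigma\sim_n\rho=w(\varepsilon)$. Hence $n\to_{\{a\}}n+|\tau|$.

\emph{One more letter.} Suppose $B$ is good, $b\in B$ and $z\in A\setminus B$. Fix $n$, and let $r$ bound the number of $\sim_n$-classes. Since $B$ is good, there are integers $n=n_0\to_B\cdots\to_B n_r$. We show that $n\to_{B\cup\{z\}}n_r$.

Given $\sigma$, apply Lemma~\ref{lem:chain} with $\sigma_r=\sigma$. For $i\leq r$, let $\rho_i=w_0(z)\cdots w_{i-1}(z)$, a string of length $n_i-n$. By the pigeonhole principle, there are $i<j\leq r$ with $\rho_i\sigma_i\sim_n\rho_j\sigma_j$. Consider the line
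\[
w=\rho_i\;w_i\cdots w_{j-1}\;w_j(b)\cdots w_{r-1}(b).
\]
Its length is $n_r-n$ and its stem is $\rho_i\sigma_i$. By \eqref{eq:chain} and \eqref{eq:prefix},
\begin{align*}
w(a)\,\sigma&=\rho_i\;w_i(a)\cdots w_{j-1}(a)\;w_j(b)\cdots w_{r-1}(b)\,\sigma_r\;\sim_n\;\rho_i\sigma_i\qquad\text{for }a\in B,\\
w(z)\,\sigma&=\rho_j\;w_j(b)\cdots w_{r-1}(b)\,\sigma_r\;\sim_n\;\rho_j\sigma_j\;\sim_n\;\rho_i\sigma_i.
\end{align*}
Thus $B\cup\{z\}$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pa}]
Let $n_0=0$, and let $n_{i+1}$ be least such that $n_i\to_A n_{i+1}$. It exists by Lemma~\ref{lem:good}. The relation $\to_A$ is $\Pi^0_1$ in $c$, because there are only finitely many lines of each length. Hence the sequence $(n_i)$ is $c'$-computable.

Let $\Tcal$ be the set of finite sequences of lines $(w_0,\dots,w_{r-1})$ with $|w_i|=n_{i+1}-n_i$ that satisfy \eqref{eq:chain} for all $i\leq j<r$, where $B=A$ and $\sigma_i=w_i(\varepsilon)$. This is a $c'$-computable, $c'$-computably bounded tree. By Lemma~\ref{lem:chain}, applied with $\sigma_r=\varepsilon$, it has a node of every length $r$. So any PA degree over $c'$ computes a path $(w_0,w_1,\dots)$ through $\Tcal$.

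Let $W$ be the concatenation $w_0w_1\cdots$, with the variable of $w_i$ renamed $x_i$. It is an infinite ordered variable word. For every $a_0\cdots a_{j-1}\in A^{<\omega}$, the case $i=0$ of \eqref{eq:chain} reads
\[
W(a_0\cdots a_{j-1})=w_0(a_0)\cdots w_{j-1}(a_{j-1})\,\sigma_j\sim_0\sigma_0.
\]
All these strings therefore have color $c(\sigma_0)$.
\end{proof}

\section{A sequential version of the Ordered Variable Word theorem}\label{sect:seq}

Liu, Monin and Patey~\cite{LMP} also treat countably many colorings at once, over a binary alphabet. This strengthening follows from the cases $i>0$ of \eqref{eq:chain}, again for every finite alphabet.

\begin{statement}
$\seqovw{k}{\ell}$ is the statement ``For every alphabet $A$ with $k$ letters and all colorings $c_0,c_1,\ldots:A^{<\omega}\to\ell$, there is an infinite ordered variable word $W$ such that $c_i(W(\bar b\bar a))=c_i(W(\bar b))$ for all $i$, all $\bar b\in A^i$ and all $\bar a\in A^{<\omega}$.''
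\end{statement}

\begin{theorem}\label{thm:seq}
Let $\bar c=(c_0,c_1,\dots)$ be an instance of $\seqovw{k}{\ell}$. Every PA degree over the jump of $\bar c$ computes a solution to $\bar c$.
\end{theorem}

\begin{proof}
Let $\sigma\sim_n\tau$ now mean that $c_i(\rho\sigma)=c_i(\rho\tau)$ for all $i\leq n$ and all $\rho\in A^n$. These equivalence relations are uniformly $\bar c$-computable, have finitely many classes, and satisfy \eqref{eq:prefix}. The construction of $W$ in Section~\ref{sect:proof} used nothing else about them, so we may repeat it.

Given $\bar b=b_0\cdots b_{i-1}$ and $\bar a$, let $\rho=w_0(b_0)\cdots w_{i-1}(b_{i-1})$, which has length $n_i$. Then $W(\bar b)=\rho\sigma_i$, and by \eqref{eq:chain}, $W(\bar b\bar a)=\rho\tau$ for some $\tau\sim_{n_i}\sigma_i$. Since $i\leq n_i$, these two strings have the same color under $c_i$.
\end{proof}

By \cite[Theorem 3.9]{LMP}, some computable instance of $\seqovw{2}{2}$ has only solutions of PA degree over $\emptyset'$. So the bound in Theorem~\ref{thm:seq} cannot be lowered. For a single coloring, more is known. Using a notion of forcing, Liu and Patey~\cite{LP} showed that for every $P$ of PA degree over $\emptyset'$, each computable instance of $\ovw{k}{\ell}$ has a solution $W$ with $W'\leq_T P$. Our argument does not give this refinement, since it applies equally to sequences of colorings.

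\begin{question}
Can the induction of Lemma~\ref{lem:good} be combined with control of the jump, so as to shorten the proof of this basis theorem?
\end{question}

\end{document}
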